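\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\str{\mathop{\rm str}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\ch{{\rm ch}}
\def\d{{\rm d}}
\def\R{\mathbb{R}}
\def\E{{\cal E}}
\def\G{{\cal G}}
\def\wy{\langle y\rangle}
\begin{document}

\begin{center}
{\LARGE Spectral asymmetry without supersymmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
Ferrari argued from supersymmetry that the spectral asymmetry of a monopole
or a kink is a harmonic function of the complex masses. We prove a formula
for the fractional fermion number that holds in every odd space dimension,
for arbitrary complex mass matrices and chiral gauge fields with a massive
limit at infinity. It is the real part of a holomorphic function plus an
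explicit surface term. The surface term vanishes when the gradient energy is
finite, so harmonicity holds for all such solitons, supersymmetric or not.
In general harmonicity fails. We give the necessary and sufficient condition
for it in three dimensions, when the asymptotic Higgs field is normal with
constant eigenvalues.

\subsection*{1.~Introduction}

When fermions get their mass from a scalar field, a soliton of that field
distorts the Dirac sea, and the distorted sea can hold a charge that is not
an integer. Jackiw and Rebbi found half-integers \cite{JR}. Goldstone and
Wilczek found values that vary continuously with the couplings \cite{GW}. In
the semi-classical theory the fermion number is $F=-\eta/2$, where $\eta$ is
the spectral asymmetry \cite{APS} of the Dirac hamiltonian. The subject is
reviewed in \cite{NS}.

For an ${\rm SU}(2)$ doublet of complex mass $m$, in the field of a monopole
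with magnetic number $p$ and complex Higgs expectation value $a$, Ferrari
\cite{Fer} obtained
\begin{equation}\label{Fer}
F={p\over2\pi}\im\ln{m+a\over m-a}\,,
\end{equation}
and a similar formula for kinks. He observed that $F$ is harmonic in the
parameters, and that its harmonic conjugate is made of the logarithms of
masses that occur in one-loop couplings. He explained this by embedding the
problem in an ${\cal N}=2$ theory and proposing the relation
$F=\re\partial Z/\partial m$, with $Z$ the central charge. That argument says
nothing about Dirac operators with no supersymmetric embedding. Our purpose
is to compute $F$ for a general mass matrix, and to find out how far
harmonicity extends.

Several cases are known. Trace identities relate $\eta$ to surface terms
\cite{Cal,NS,Lott}. They give closed formulas when a chiral rotation makes
the pseudoscalar mass constant \cite{PS,NS}, which covers the embedded
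${\rm SU}(2)$ monopoles of any gauge group \cite{Hol}. In one space
dimension, non-commuting masses were treated in \cite{AFMV} by resumming the
heat kernel expansion. In three dimensions, the induced current at leading
order in derivatives is known for masses proportional to a unitary matrix
\cite{GW} and, through the work of Salcedo, for any nowhere singular matrix
\cite{Sal}. Recently the higher orders were examined term by term for unitary
fields \cite{SY}, and the charge of a global monopole with a pseudoscalar
coupling was studied in \cite{QL}. We do not know of an earlier proof of an
exact formula for general matrices above one dimension, or of a criterion for
harmonicity.

Let $d=2n+1$, and let $\gamma^j$ be hermitian $2^n\times2^n$ Dirac matrices
with $\gamma^1\cdots\gamma^d=i^n$. We consider $N$ Dirac fermions on $\R^d$,
with hamiltonian
\begin{equation}\label{H}
H=c^j\nabla_j+\Phi\,,\qquad c^j=-i\gamma^j\otimes\tau\,,\qquad
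\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\Phi=\begin{pmatrix}0&M^\dagger\\M&0\end{pmatrix}.
\end{equation}
The mass $M(x)$ is any smooth complex $N\times N$ matrix. The connection is
$\nabla=\d+A$, with $A=\diag(A_+,A_-)$ smooth and antihermitian. Its
curvature is $G=\diag(G_+,G_-)$, and $\nabla M=\d M+A_-M-MA_+$. We assume that
there are fields $A^\infty$ and $M^\infty$ on the unit sphere, with
$M^\infty$ invertible, whose pull-backs by $x\mapsto x/|x|$ satisfy
\begin{equation}\label{fall}
\partial^k(M-M^\infty)=O\bigl(|x|^{-\delta-|k|}\bigr)\,,\qquad
\partial^k(A-A^\infty)=O\bigl(|x|^{-1-\delta-|k|}\bigr)
\end{equation}
for some $\delta>0$ and all multi-indices $k$. The essential spectrum of $H$
then stays away from zero. We also assume that $H$ has no zero mode. The
symbol $\oint$ denotes an integral of the limiting fields over the sphere,
oriented as the boundary of the ball. For $d=1$ it is the difference between
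the values at $+\infty$ and $-\infty$. The case of \cite{Fer} is $A_+=A_-$
and $M=m+\phi$, up to the convention for chirality, which fixes the overall
sign of $F$.

The fermion number is the integral of the vacuum charge density,
\begin{equation}\label{Fdef}
F=\int\!\d^dx\,\rho(x)\,,\quad
\rho(x)=-{1\over2\sqrt\pi}\int_0^\infty\!{\d t\over\sqrt t}\,k_t(x)\,,\quad
k_t(x)=\tr\bigl(He^{-tH^2}\bigr)(x,x)\,.
\end{equation}
We will see that the double integral converges absolutely. The usual
regulator $|E|^{-\epsilon}$ replaces $(\pi t)^{-1/2}$ by
$t^{(\epsilon-1)/2}/\Gamma({\epsilon+1\over2})$, and the same estimates allow
one to remove it by dominated convergence.

The integer part of $F$ depends on the core of the soliton, because levels
can cross zero. We will determine it under the condition
\begin{equation}\label{half}
A_+=A_-\,,\qquad e^{-i\alpha}M(x)+e^{i\alpha}M(x)^\dagger\geq2\mu>0
\quad\hbox{for all }x\,,
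\end{equation}
for some constants $\alpha$ and $\mu$. In general $\det M$ may vanish in the
core. We then choose a field $\tilde M$ that obeys (\ref{fall}) with the same
limit and is invertible everywhere. It exists when $N>n$, because
$\pi_{2n}({\rm GL}_N(\mathbb C))=0$ \cite{Bott}. We can always arrange $N>n$
by adding free massive fermions, for which $\rho=0$. Our main result is the
following.

\smallskip\noindent
{\it (I) For all these backgrounds,
\begin{equation}\label{main}
F=\re W+B\pmod 1\,.
\end{equation}
Here $W$ is the integral of a universal polynomial in
$\theta=\tilde M^{-1}\nabla\tilde M$, $G_+$ and
$G'_-=\tilde M^{-1}G_-\tilde M$, and $B$ is the integral of a local gauge
invariant form over the sphere at infinity. Both are given in
{\rm(\ref{WB})}. If {\rm(\ref{half})} holds, there is no zero mode, and
{\rm(\ref{main})} is an equality of real numbers with $\tilde M=M$. For $d=3$,
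\begin{align}
W&={1\over8\pi^2}\int_{\R^3}\tr\Bigl[{1\over3}\theta^3
-\theta\,(G_++G'_-)\Bigr]\,,\label{W3}\\
B&=-{1\over8\pi^2}\re\oint\sum_{i,j}f(h_i,h_j)\,
\theta_{ij}\wedge\theta_{ji}\,.\label{B3}
\end{align}
The matrix elements are taken in an orthonormal eigenbasis of
$h=M^\dagger M$, with eigenvalues $h_i$, and
\begin{equation}\label{f}
f(h_i,h_j)=\int_0^1\!\d\sigma\,
{(h_i-h_j)\,\sigma(1-\sigma)\over\sigma h_i+(1-\sigma)h_j}
={h_i+h_j\over2(h_i-h_j)}-{h_ih_j\ln(h_i/h_j)\over(h_i-h_j)^2}\,.
\end{equation}}

\noindent
The fields need not vary slowly, and no two matrices are assumed to commute.

Now let $M=M_z$ depend holomorphically on parameters $z$, with $A$ fixed and
(\ref{fall}) locally uniform. Near $z_0$ we can take
$\tilde M_z=\tilde M_{z_0}+M_z-M_{z_0}$. Since $W$ does not involve
$\tilde M^\dagger$, it is holomorphic in $z$. We call $F$ harmonic if,
locally and modulo integers, it is the real part of a holomorphic function.
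By (I), $F$ is harmonic if and only if the surface term $B$ is. Write
$\ch_\pm=(iG_\pm/2\pi)^n/n!$.

\smallskip\noindent
{\it (II) Suppose that $M^\infty$ is covariantly constant on the sphere. This
is automatic for $d=1$, and follows from $\int|\nabla M|^2<\infty$ for
$d\geq3$. Then $B=0$. In any holomorphic family of such backgrounds $F$ is
harmonic, with conjugate
\begin{equation}\label{conj}
\im W={1\over4\pi}\oint\tr\bigl[\ln(M^\dagger M)\,\ch_+\bigr]\,.
\end{equation}
If moreover $A_+=A_-$, then
\begin{equation}\label{Fpar}
F={1\over2\pi}\im\sum_i p_i\ln\lambda_i\pmod 1\,.
\end{equation}
Here the $\lambda_i$ are the distinct eigenvalues of $M^\infty$, and $-p_i$ is
the integral over the sphere of the Chern character of the corresponding
generalized eigenbundle.}

\smallskip\noindent
Both of Ferrari's observations thus hold for any gauge group and
representation, for chiral couplings, and for mass matrices that cannot be
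diagonalized. The condition at infinity, however, cannot be dropped.

\smallskip\noindent
{\it (III) Let $d=3$, $A_+=A_-$ and $M=m+\phi$. Suppose that
$\phi^\infty=\sum_ia_iP_i$, with distinct complex constants $a_i$ and
hermitian projectors $P_i$ that sum to the identity. Put $\lambda_i=m+a_i$,
define $p_i$ as in (II), and for $i\neq j$ set
\begin{equation}\label{nu}
S_{ij}=P_i(\nabla P_j)P_j\,,\qquad
\nu_{ij}={1\over2\pi i}\oint\tr S_{ij}\wedge S_{ij}^\dagger=-\nu_{ji}\in\R\,.
\end{equation}
Then, modulo 1,
\begin{equation}\label{Fnor}
F={1\over2\pi}\im\sum_ip_i\ln\lambda_i
-{1\over2\pi}\sum_{i<j}\nu_{ij}\,\im(\lambda_i\bar\lambda_j)\,
{\ln|\lambda_i|^2-\ln|\lambda_j|^2\over|\lambda_i|^2-|\lambda_j|^2}\,.
\end{equation}
This is harmonic in $m$ if all the $\nu_{ij}$ vanish. Otherwise it is
harmonic on no open set.}

\smallskip\noindent
Under (\ref{half}), formulas (\ref{Fpar}) and (\ref{Fnor}) hold exactly, with
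the branch $|\arg\lambda_i-\alpha|<\pi/2$. We will also show by an example
that harmonicity fails in every odd dimension $d\geq3$.

The local expressions in (I) have a precedent. Salcedo \cite{Sal} wrote the
leading term of the imaginary effective action as a gauged
Wess--Zumino--Witten term plus an invariant remainder, and related the two
dimensional action to the four dimensional current by descent. Formulas
(\ref{W3}) and (\ref{B3}) have that structure, and the function (\ref{f})
occurs in his paper in a different normalization. What we add is the proof
that these expressions, and their analogues in all odd dimensions, give the
spectral invariant with no correction, together with the consequences (II)
and (III).

\subsection*{2.~Charge fractionization and superconnections}

We use Quillen's superconnections \cite{Qui}, which were applied to anomalies
and indices with position dependent masses in \cite{KS}. The $\d x^j$ and the
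off-diagonal block matrices are treated as odd, so they anticommute. The
supertrace $\str X=\tr\tau X$ is taken after moving all the $\d x^j$ to the
left. With $\nabla\Phi=\d x^j\nabla_j\Phi$, the curvature of $\nabla+u\Phi$ is
$\G_u=G+u\nabla\Phi+u^2\Phi^2$. Wherever $\Phi^2>0$ we define
\begin{equation}\label{T}
T(\Phi)=-{1\over(2\pi i)^{n+1}}\int_0^\infty\!\d u\,
\str\bigl[\Phi\,e^{-\G_u}\bigr]_d\,,
\end{equation}
where $[\,\cdot\,]_d$ is the part of degree $d$. On closed manifolds, forms
of this kind were related to $\eta$ invariants by Bismut and Zhang \cite{BZ}.
Any $d$-form built from $A^\infty$ and $M^\infty$ is pulled back from a sphere
of dimension $d-1$, and therefore vanishes. Hence $T=O(|x|^{-d-\delta})$ by
(\ref{fall}). Let $\tilde\Phi$ be the matrix $\Phi$ built from $\tilde M$. In
this section we prove that
\begin{equation}\label{FT}
F=\int_{\R^d}T(\tilde\Phi)\pmod 1\,,
\end{equation}
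with equality when (\ref{half}) holds and $\tilde M=M$. We first show that $T$
approximates the charge density of slowly varying fields, with an integrable
error. We then show that dilating the fields changes $F$ only by an integer.

Suppose that, for some $L\geq1$,
\begin{equation}\label{bds}
|\partial^k\Phi|\leq C_k(L+|x|)^{-|k|}\,,\qquad
|\partial^kA|\leq C_k(L+|x|)^{-1-|k|}\,.
\end{equation}
Our backgrounds satisfy this with $L=1$. Fix a point $x_0$ and put
$\ell=L+|x_0|$. The basic estimate is the following.

\smallskip\noindent
{\it There are constants $q\geq0$ and $C$, depending only on $d$, $N$ and the
$C_k$, such that for $0<t\leq\ell^{1/2}$
\begin{equation}\label{loc}
|k_t(x_0)-k_t^0(x_0)|\leq{C(1+t)^q\over\ell^{\,d+1}}\,,\qquad
k^0_t\,\d^dx={\sqrt\pi\over(2\pi i)^{n+1}}
\str\bigl[\Phi\,e^{-\G_{\sqrt t}}\bigr]_d\,.
\end{equation}}

To prove it, write $y=x-x_0$, $\wy=1+|y|$ and $K_t=e^{-tH^2}$. Since
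$(L+|x|)^{-1}\leq\wy/\ell$, each derivative of a field and each factor of $A$
costs a factor $\wy/\ell$. The $c^j$ anticommute with $\Phi$ and satisfy
$\{c^j,c^k\}=-2\delta^{jk}$, so
\begin{equation}
H^2=-\nabla_j\nabla_j+\Phi^2+\E_1+\E_2\,,\qquad
\E_1=c^j\nabla_j\Phi\,,\quad\E_2={1\over2}c^jc^kG_{jk}\,.
\end{equation}
The same relations give $[H^2,c\cdot y]=-2H+2\Psi$, where
\begin{equation}
\Psi=\Phi+\Psi_1+\Psi_2\,,\qquad\Psi_1=y^j\nabla_j\Phi\,,\quad
\Psi_2=-c^jG_{jk}y^k\,.
\end{equation}
We insert this in Duhamel's formula
$[K_t,c\cdot y]=-\int_0^t\d s\,K_{t-s}[H^2,c\cdot y]K_s$. The growth of $y$ is
harmless, because the heat kernels and their derivatives have gaussian decay.
The kernel of the left hand side vanishes at $(x_0,x_0)$, and thus
\begin{equation}\label{vir}
k_t(x_0)={1\over t}\int_0^t\!\d s\,\tr(K_{t-s}\Psi K_s)(x_0,x_0)\,.
\end{equation}
This removes the derivative in $H$, much as the auxiliary Grassmann variable
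does in \cite{BF}.

Expand the heat operators in (\ref{vir}) in Dyson series around
$U_t=e^{-t(-\nabla_j\nabla_j+\Phi^2)}$. The kernel of $U_t$ is block diagonal
and acts trivially on spinor indices. By Kato's inequality \cite{HSU}, its
norm is at most the free heat kernel $g_t$. Each term of the series is a word
containing one of the letters $\Phi$, $\Psi_1$, $\Psi_2$, together with $r_1$
letters $\E_1$ and $r_2$ letters $\E_2$, separated by kernels $U$. Put
$r=r_1+r_2$. The time integrals, with the prefactor $1/t$, have volume
$t^r/(r+1)!$ for each of the $r+1$ positions of $\Psi$. When every $U$ is
bounded by $g$, the space integrals become $(4\pi t)^{-d/2}$ times an
expectation over a brownian bridge. The position $y$ of each letter is then a
centred gaussian of variance $O(t)$. By H\"older's inequality, a product of
$k$ factors $\wy$ has expectation at most $(Ck(1+t))^{k/2}$.

Using $|\E_1+\E_2|\leq C\wy/\ell$ and $|\Psi|\leq C\wy$, the words with $r>d$
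contribute at most
\begin{equation}
t^{-d/2}\sum_{r>d}{(Ct/\ell)^r\over r!}\bigl(C(r+1)(1+t)\bigr)^{(r+1)/2}
\leq{C(1+t)^{d+2}\over\ell^{\,d+1}}\,.
\end{equation}
Here we used that the series is entire in $t(1+t)^{1/2}/\ell$, which is
bounded for $t\leq\ell^{1/2}$.

Finitely many words remain. In each of them, the number of matrices $c$ plus
the number of off-diagonal blocks is odd. A non-zero trace needs an even
number of off-diagonal blocks, and hence an odd number of matrices $c$. A
product of an odd number of Dirac matrices is traceless unless that number is
at least $d$. This leaves three cases, in which we omit powers of $1+t$ from
the bounds.
\begin{itemize}
\item A word with $\Psi_2$ needs $r_1+2r_2\geq d-1$, so $r\geq n$. The
explicit $y$ in $\Psi_2$ gives a factor $t^{1/2}$. The word is bounded by
$Ct^{r-n}\ell^{-r_1-2r_2-2}$.
\item A word with $\Psi_1$ needs $r_1+2r_2\geq d$, so $r\geq n+1$. It is
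bounded by $Ct^{r-n}\ell^{-r_1-2r_2-1}$.
\item A word with $\Phi$ also needs $r_1+2r_2\geq d$ and $r\geq n+1$. It is
bounded by $Ct^{r-d/2}\ell^{-r_1-2r_2}$.
\end{itemize}
All of these fit in the error of (\ref{loc}), except the words with $\Phi$
and $r_1+2r_2=d$.

In these last words we freeze the fields at $x_0$. Replacing a letter by its
value at $x_0$ gives an error with an extra factor $\wy^2/\ell$. We also
replace $U_s$ by $U^0_s=g_se^{-s\Phi(x_0)^2}$. We have
$U_s-U^0_s=-\int_0^s\d s'\,U_{s-s'}JU^0_{s'}$, where
$J=-2A_j\partial_j-(\partial_jA_j)-A_jA_j+\Phi^2-\Phi(x_0)^2$ satisfies
\begin{equation}
|(JU^0_{s'})(x,x')|\leq C\ell^{-1}\wy^2\,(1+s'^{-1/2})\,g_{2s'}(x-x')\,.
\end{equation}
Since $g_s\leq2^{d/2}g_{2s}$, the bridge estimate applies again. Both errors
therefore gain a factor $1/\ell$ at the price of a power of $1+t$.

In the frozen words the gaussians integrate to $(4\pi t)^{-d/2}$. By
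cyclicity of the trace, their sum is the part of
$(4\pi t)^{-d/2}\tr\Phi\,e^{-t(\Phi^2+\E_1+\E_2)}$ with exactly $d$ matrices
$c$. Only the antisymmetric product of these survives the trace, and
$\tr(c^1\cdots c^dX)=(-i)^{n+1}2^n\str X$. We may thus replace $c^j$ by
$\d x^j$. Since $t^{r_1+r_2-d/2}=t^{r_1/2}$, the result is $k^0_t$. This
proves (\ref{loc}).

\medskip
Large times are controlled by the gap. If $|H|\geq\varepsilon>0$ and $t\geq1$,
we write $HK_t=K_{1/4}(HK_{t-1/2})K_{1/4}$ and use $|K_{1/4}|\leq Cg_{1/4}$.
This gives $|k_t|\leq Ce^{-\varepsilon^2t/4}$. At points where
$\Phi^2\geq\mu^2>0$, the function $k^0_t$ also decays exponentially in $t$.
We split the time integral in (\ref{Fdef}) at $t=\ell^{1/(2q+2)}$ and put
$u=\sqrt t$. We find that $\rho$ is bounded everywhere, and that
\begin{equation}\label{rho}
|\rho\,\d^dx-T(\Phi)|\leq C(L+|x|)^{-d-1/2}\qquad
\hbox{where }\Phi^2\geq\mu^2\,.
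\end{equation}
The constants now depend on $\varepsilon$ and $\mu$ as well. At large $|x|$,
the function $k^0_t$ carries the factor $|x|^{-d-\delta}$ for the same reason
as $T$. So the same estimates prove the absolute convergence of (\ref{Fdef}).

Next we compare two invertible hamiltonians $H_0$ and $H_1$ whose fields agree
outside a compact set. This is the standard variation argument
\cite{APS,Get}; see \cite{Shi} for non-compact spaces. Put $H_v=H_0+vV$, with
$V=c^j\delta A_j+\delta\Phi$. A compactly supported differential operator
times a heat operator is of trace class. By Duhamel's formula,
$\partial_v(H_ve^{-tH_v^2})$ is therefore of trace class, with trace
$(1+2t\partial_t)\Tr Ve^{-tH_v^2}$. Integrating over $t$ and $v$ gives
\begin{equation}\label{var}
F(H_1)-F(H_0)=-\Bigl[\sqrt{t/\pi}\int_0^1\!\d v\,
\Tr Ve^{-tH_v^2}\Bigr]_{t=0}^{t=\infty}\,.
\end{equation}

For the upper limit, cut $[0,1]$ into intervals on each of which there is a
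$\lambda>0$, below the essential spectrum of $|H_v|$, such that $\pm\lambda$
are never eigenvalues. The spectrum outside $(-\lambda,\lambda)$ contributes
exponentially little. The finitely many eigenvalues $E$ inside contribute
${1\over2}\partial_v\sum{\rm erf}(\sqrt t\,E)$ to
$\sqrt{t/\pi}\,\Tr Ve^{-tH_v^2}$. The upper limit is thus the spectral flow.
It is an integer, and it is zero if every $H_v$ is invertible.

For the lower limit, we count Dirac matrices in the Dyson series as before.
All words with non-zero trace have $r\geq n+1$, and disappear as $t\to0$,
except $c^j\delta A_j\,\E_2^{\,n}$. The lower limit is therefore a constant
times $\int_0^1\d v\int\str\delta A\,G(A_v)^n$. This is a constant times
$\int[{\rm cs}(A_1)-{\rm cs}(A_0)]$, where ${\rm cs}(A)$ is the Chern--Simons
form of $\str G^{n+1}$.

We can now prove (\ref{FT}). Assume first that $A$, $M$ and $\tilde M$ equal
their limits outside a compact set. Let $H^L$ be the hamiltonian with the
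dilated fields $\tilde M(x/L)$ and $L^{-1}A_j(x/L)$. It agrees with $H$
outside a compact set, and it satisfies (\ref{bds}) with constants independent
of $L$. If $\tilde\Phi^2\geq\mu^2$, then $(H^L)^2\geq\mu^2-C/L$, so the gap is
uniform for large $L$. The form ${\rm cs}(A)$ has compact support, and its
integral is unchanged by a dilation. By (\ref{var}), $F(H)-F(H^L)$ is an
integer. The integral of $T$ is also unchanged by a dilation, so (\ref{rho})
gives
\begin{equation}
F(H^L)=\int T(\tilde\Phi)+O(L^{-1/2})\,.
\end{equation}
Letting $L\to\infty$ proves (\ref{FT}) in this case.

In general, multiply the differences between $A$, $M$, $\tilde M$ and their
limits by $\chi(|x|/R)$, where $0\leq\chi\leq1$ is a smooth cut-off equal to 1
on $[0,1]$. The resulting hamiltonians satisfy (\ref{fall}) uniformly in $R$.
They converge to $H$ in norm, so they have a uniform gap for large $R$. They
coincide with $H$ for $|x|<R$, so $k_t(x)$ converges pointwise by locality of
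the heat kernel. The estimates above dominate the time integral, and they
bound the densities by $C(1+|x|)^{-d-\min(\delta,1/2)}$. Both sides of
(\ref{FT}) therefore converge as $R\to\infty$, and (\ref{FT}) follows.

Finally, assume (\ref{half}). The unitary involution
$\Gamma=\left(\begin{smallmatrix}0&e^{-i\alpha}\\e^{i\alpha}&0
\end{smallmatrix}\right)$ anticommutes with $c^j\nabla_j$. Hence
$\{\Gamma,H\}=\{\Gamma,\Phi\}\geq2\mu$, and $\|H\psi\|\geq\mu\|\psi\|$.
Condition (\ref{half}) is preserved by the cut-offs, the dilations and the
linear interpolations that we used. With $\tilde M=M$ there is thus no
spectral flow at any step, and (\ref{FT}) is an equality.

\subsection*{3.~Charge fractionization and holomorphy}

The form $T$ depends on both $M$ and $M^\dagger$. To extract a holomorphic
function from it, we deform $M^\dagger$ into $M^{-1}$. From now on we drop the
tilde on $M$. Definition (\ref{T}) makes sense for any family
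\begin{equation}
\Phi_s=\begin{pmatrix}0&Q_s\\M_s&0\end{pmatrix}
\end{equation}
whose square is hermitian and positive, even if $\Phi_s$ is not hermitian.
With a dot for $\partial_s$, we have
\begin{equation}\label{b}
\partial_sT(\Phi_s)=\d b\,,\qquad
b={1\over(2\pi i)^{n+1}}\int_0^\infty\!u\,\d u\int_0^1\!\d\sigma\,
\str\bigl[\dot\Phi\,e^{-\sigma\G_u}\,\Phi\,e^{-(1-\sigma)\G_u}\bigr]_{d-1}\,.
\end{equation}
To see this, regard $u$ and $s$ as extra coordinates. The form
$\str\exp(-\G_u-\d u\,\Phi-u\,\d s\,\dot\Phi)$ is closed \cite{Qui}. The
$\d u\,\d s$ component of this statement reads
\begin{equation}
\partial_s\str\Phi e^{-\G_u}-\partial_u\str u\dot\Phi e^{-\G_u}
+u\,\d\!\int_0^1\!\d\sigma\,
\str\dot\Phi\,e^{-\sigma\G_u}\Phi\,e^{-(1-\sigma)\G_u}=0\,,
\end{equation}
and its integral over $u$ is (\ref{b}).

Take $M_s=M$ and $Q_s=(1-s)M^{-1}+sM^\dagger$. The two blocks of $\Phi_s^2$
are $1-s+sM^\dagger M$ and $1-s+sMM^\dagger$, which are positive. Define
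\begin{equation}\label{WB}
W=\int_{\R^d}T(\Phi_0)\,,\qquad{\cal B}=\int_0^1\!\d s\oint b\,,\qquad
B=\re{\cal B}\,.
\end{equation}
Stokes' theorem and (\ref{FT}) give $F=W+{\cal B}$ modulo 1. Since $F$ is
real, we obtain (\ref{main}), and also $\im W=-\im{\cal B}$. It is convenient
to conjugate all matrices by $\diag(1,M)$. Then $G$ becomes
$\diag(G_+,G'_-)$, and
\begin{equation}\label{frame}
\Phi_s=\begin{pmatrix}0&1-s+sh\\1&0\end{pmatrix},\quad
D\equiv\nabla\Phi_s=\d x^j\begin{pmatrix}0&\theta'_j\\\theta_j&0\end{pmatrix},
\quad\theta'=-(1-s)\theta+s\,\theta^\dagger h\,.
\end{equation}
At $s=0$ we have $\Phi_0^2=1$, so $T(\Phi_0)$ is a polynomial in $\theta$,
$G_+$ and $G'_-$. This proves the general part of (I).

Now let $d=3$. At $s=0$, $\Phi_0D=D\Phi_0=-\theta\tau$ and $D^2=\theta^2$. The
three-form part of $e^{-\G_u}$ is
$e^{-u^2}[{u\over2}(DG+GD)-{u^3\over6}D^3]$. Inserting this in (\ref{T}) gives
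(\ref{W3}).

To compute $b$, diagonalize $h$ at the given point, and put $e_i=1-s+sh_i$.
The terms of $b$ that contain $G$ are real multiples of the diagonal elements
of $G_+$ and $G'_-$. These elements are purely imaginary, because $M$ maps the
eigenbasis of $h$ to an orthogonal basis. They do not contribute to $B$. The
other terms come from the three orderings $\dot\Phi D\Phi D$,
$\dot\Phi\Phi DD$ and $\dot\Phi DD\Phi$. Moving the $\d x^j$ to the left gives
them the signs $+$, $-$ and $-$. In the first ordering, two of the four
factors $e^{-\sigma_ku^2\Phi^2}$ carry the index $i$ of $\dot\Phi$. In the
others, three do. If $\sigma$ is the sum of the corresponding $\sigma_k$, the
simplex measure reduces to $\sigma(1-\sigma)\d\sigma$ and to
$\sigma^2\d\sigma/2$ respectively. Put $Y=\sigma h_i+(1-\sigma)h_j$ and
$X=1-s+sY$. Since $\int_0^\infty u^3e^{-u^2X}\d u=1/(2X^2)$, these terms of $b$
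add up to
\begin{equation}
-{1\over4\pi^2}\sum_{i,j}\dot e_i\int_0^1\!{\d\sigma\over2X^2}
\Bigl[\sigma(1-\sigma)e_j\,\theta_{ij}\wedge\theta_{ji}
-{\sigma^2\over2}\bigl(\theta'_{ij}\wedge\theta_{ji}
+\theta_{ij}\wedge\theta'_{ji}\bigr)\Bigr]\,.
\end{equation}
The part $s\theta^\dagger h$ of $\theta'$ gives real multiples of
$\theta_{ij}\wedge\overline{\theta_{ij}}$, which are again imaginary. So in
$\re b$ we may set $\theta'=-(1-s)\theta$. We antisymmetrize the coefficient
of $\theta_{ij}\wedge\theta_{ji}$, using $\dot e_ie_j-\dot e_je_i=h_i-h_j$.
This gives $B=-(8\pi^2)^{-1}\re\oint\sum f_{ij}\,\theta_{ij}\wedge\theta_{ji}$,
with
\begin{equation}
f_{ij}=\int_0^1\!\d s\int_0^1\!{\d\sigma\over2X^2}
\Bigl[\sigma(1-\sigma)(h_i-h_j)
+(1-s)\bigl(\sigma^2\dot e_i-(1-\sigma)^2\dot e_j\bigr)\Bigr]\,.
\end{equation}
We have $\sigma^2\dot e_i-(1-\sigma)^2\dot e_j
=(2\sigma-1)(Y-1)+\sigma(1-\sigma)(h_i-h_j)$. Integrating the term in
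$2\sigma-1$ by parts yields
\begin{equation}
f_{ij}=(h_i-h_j)\int_0^1\!\d\sigma\,\sigma(1-\sigma)
\int_0^1\!\d s\,\Bigl({1\over2X^2}+{1-s\over X^3}\Bigr)\,.
\end{equation}
Each of the two integrals over $s$ equals $1/(2Y)$. This gives (\ref{f}) and
completes the proof of (I).

\medskip
For (II), $d$ is again arbitrary. By (\ref{fall}), $|\nabla M|$ decays like
$1/|x|$ in every direction in which $\nabla M^\infty\neq0$. For $d\geq3$,
finite gradient energy thus forces $\nabla M^\infty=0$. Whenever
$\nabla\Phi_s=0$ on the sphere, $\Phi_s$ commutes with $G$ there, and
(\ref{b}) reduces to
\begin{equation}\label{bpar}
b={1\over4\pi i}\Bigl[\tr\bigl(\dot QQ^{-1}\ch_+\bigr)
-\tr\bigl(\dot MM^{-1}\ch_-\bigr)\Bigr]\,.
\end{equation}
For the family in (\ref{WB}), $\dot M=0$ and
$\dot QQ^{-1}=\partial_s\ln(1-s+sh)$. Hence
${\cal B}=(4\pi i)^{-1}\oint\tr(\ln h\;\ch_+)$. This is purely imaginary,
because $\ln h$ and $\ch_+$ are hermitian. We obtain $B=0$ and (\ref{conj}).

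If $A_+=A_-$, the eigenvalues of $M^\infty$ are locally constant. A choice of
$\ln\lambda_i$ for each of them defines a covariantly constant matrix
$\ln M^\infty$. Extend it to a smooth field $\Lambda$ on $\R^d$, and take
$e^\Lambda$ as the invertible extension of $M^\infty$. Under (\ref{half}), the
spectrum of the original $M(x)$ lies in a half-plane, and we take
$\Lambda=\ln M(x)$ with the branch stated after (III). Apply (\ref{bpar}) to
$M_s=e^{s\Lambda}$ and $Q_s=e^{-s\Lambda}$. At $s=0$ we have $\nabla\Phi=0$
everywhere, so $T=0$ because $d$ is odd. Therefore
\begin{equation}
W=-{1\over2\pi i}\oint\tr(\ln M\;\ch_+)={1\over2\pi i}\sum_ip_i\ln\lambda_i\,.
\end{equation}
The nilpotent part of $\ln M$ drops out of the trace, since it commutes with
$\ch_+$. This proves (II).

For $d=1$ we get $F={1\over2\pi}\im\ln[\det M(-\infty)/\det M(+\infty)]$
modulo 1, which is the formula of \cite{AFMV}. For a doublet in a monopole
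field, the eigenvalues are $m\pm a$, with $p_i=\pm p$, and we get (\ref{Fer})
modulo 1. If $\phi(x)/a$ is hermitian with norm at most one, (\ref{half})
holds for every $m$ outside the segment $[-a,a]$. Then (\ref{Fer}) is exact,
with the principal branch of the logarithm.

\medskip
For (III) we need the variation of (\ref{W3}). Since
$G'_-=G_++\nabla\theta+\theta^2$, the integrand is
$-\tr(2\theta G_++\theta\nabla\theta+{2\over3}\theta^3)$. Under
$\delta M=M\epsilon$ we have $\delta\theta=\nabla\epsilon+[\theta,\epsilon]$,
and the integrand changes by $\d\tr(\theta\,\delta\theta-2\epsilon G'_-)$. An
integration by parts on the sphere gives
\begin{equation}\label{dW}
\delta W={1\over8\pi^2}\oint\tr\epsilon\,(\theta^2-G_+-G'_-)\,.
\end{equation}
On the sphere, the connection has off-diagonal blocks
$S_{ij}=-S_{ji}^\dagger$ with respect to the $P_i$. So $\theta$ has no diagonal
blocks, and its off-diagonal blocks are
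$\theta_{ij}=(\lambda_j/\lambda_i-1)S_{ij}$. The curvature of the projected
connection on the range of $P_i$ is $P_iG_+P_i-\sum_jS_{ij}S_{ji}$. With
$w_{ij}=\ln\lambda_i-\ln\lambda_j$, it follows that
\begin{equation}\label{ints}
\oint\tr\theta_{ij}\theta_{ji}=4\pi i\,\nu_{ij}(\cosh w_{ij}-1)\,,\qquad
\oint\tr P_iG_+=2\pi i\Bigl(p_i-\sum_j\nu_{ij}\Bigr)\,.
\end{equation}
Use the family $e^{s\Lambda}$ again. Along it,
$\epsilon=\sum_iP_i\,\delta\ln\lambda_i$ on the sphere, and (\ref{dW}) becomes
$2\pi i\,\delta W=\sum_i(p_i-\sum_j\nu_{ij}\cosh w_{ij})\,\delta\ln\lambda_i$.
Hence
\begin{equation}\label{Wnor}
W={1\over2\pi i}\Bigl[\sum_ip_i\ln\lambda_i
-\sum_{i<j}\nu_{ij}\sinh w_{ij}\Bigr]\,.
\end{equation}
Write $w_{ij}=\xi_{ij}+i\vartheta_{ij}$. Then $h_i/h_j=e^{2\xi_{ij}}$, and
(\ref{f}) equals $(\sinh\xi\cosh\xi-\xi)/(2\sinh^2\xi)$ at $\xi=\xi_{ij}$. From
(\ref{B3}) and (\ref{ints}),
\begin{equation}
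B={1\over2\pi}\sum_{i<j}\nu_{ij}
\Bigl(\cosh\xi_{ij}-{\xi_{ij}\over\sinh\xi_{ij}}\Bigr)\sin\vartheta_{ij}\,.
\end{equation}
The terms in $\cosh\xi_{ij}$ cancel against the real part of (\ref{Wnor}). What
remains is (\ref{Fnor}).

We still have to decide when the second sum in (\ref{Fnor}) is harmonic. It
is real analytic away from the points $m=-a_i$. If its laplacian $\Delta$ in
$m$ vanishes on an open set, it therefore vanishes everywhere. The sum can be
written as
\begin{equation}
\sum_iR_i\ln|m+a_i|^2\,,\qquad
R_i=-\sum_{j\neq i}\nu_{ij}{\im z_{ij}\over2\re z_{ij}}\,,\qquad
z_{ij}={2m+a_i+a_j\over a_i-a_j}\,.
\end{equation}
Its laplacian is $\sum_i(\Delta R_i)\ln|m+a_i|^2$ plus a rational function of
$\re m$ and $\im m$. Approach $-a_i$ along a generic ray. All terms except the
one containing $\ln|m+a_i|^2$ are meromorphic in the distance. So a vanishing
laplacian requires $\Delta R_i=0$. But the laplacian of
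$\im z_{ij}/\re z_{ij}$ has a triple pole along the perpendicular bisector of
$-a_i$ and $-a_j$. For fixed $i$ these lines are all different, so the poles
cannot cancel. Hence every $\nu_{ij}$ vanishes. The converse is clear from
(\ref{Fnor}), and (III) is proved.

As an example, let $P=(1+\hat x\cdot\gamma)/2$, where the $\gamma^j$ now act on
a flavor doublet. Take $\phi^\infty=a(2P-1)$ and
$A_\pm^\infty=\kappa\,[P,\d P]$, with $\kappa$ real. Then
$\nabla P=(1-\kappa)\d P$ and $\oint\tr P\,\d P\,\d P=2\pi i$. Thus $p=1$,
$\nu_{12}=(1-\kappa)^2$, and
\begin{equation}
F={1\over2\pi}\Bigl[\vartheta-(1-\kappa)^2{\xi\over\sinh\xi}\sin\vartheta\Bigr]
\pmod 1\,,\qquad\xi+i\vartheta=\ln{m+a\over m-a}\,.
\end{equation}
The value $\kappa=1$ is the gauged monopole, and gives (\ref{Fer}). It is the
only value for which $F$ is harmonic. For $\kappa=0$ and $\xi=0$ we recover
the Goldstone--Wilczek charge $(\vartheta-\sin\vartheta)/2\pi$ of a hedgehog.
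In this example a chiral rotation makes the asymptotic pseudoscalar mass
constant. That is no longer possible when three of the $a_i$ are not
collinear, a case that (\ref{Fnor}) also covers.

Harmonicity fails in the same way in every odd $d\geq3$. Take $A=0$ and
$M=m+a\varphi$, where $\varphi$ is hermitian and equals $\hat x\cdot\gamma$
outside a compact set. For small $\zeta=a/m$, condition (\ref{half}) holds, so
$F=\int T$. The form $T$ is unchanged when $M$ is multiplied by a non-zero
constant, so we may set $M=1+\zeta\varphi$. The lowest term of (\ref{T}) is
then proportional to $\str\Phi(\d\Phi)^d$, and
\begin{equation}
F=C_n|\zeta|^{2n}\im\zeta+O(|\zeta|^{2n+2})\,.
\end{equation}
The constant $C_n$ is a non-zero multiple of
$\oint\tr\varphi(\d\varphi)^{2n}$, which is a non-zero multiple of the volume
of the sphere. A bounded harmonic function on a punctured disc extends to the
disc, and its lowest Taylor term is harmonic. For $n\geq1$,
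$|\zeta|^{2n}\im\zeta$ is not.

\subsection*{4.~Prospects}

The harmonicity noticed in \cite{Fer} follows from the covariant constancy of
the mass at infinity, and the surface term $B$ accounts for all departures
from it. Our results concern fermions in fixed classical fields. They do not
address the instanton corrections for which \cite{Fer} also gives a
prescription, and outside the range (\ref{half}) they leave the integer part
of $F$ undetermined. It would be natural to allow singular monopoles, where a
boundary condition must be chosen at the core, and curved spaces with conical
ends. Superconnections also describe the tachyon couplings of brane-antibrane
systems (see \cite{KS} and references therein). One may therefore ask whether
$B$ has a counterpart in the fractional charges of D-branes.

\end{document}
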